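\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,mathtools}
\usepackage[width=150mm,height=220mm,centering]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\wt}{\widetilde}

\title[Global convergence of the HLS iteration]
{Global Convergence of the Euler--Lagrange Iteration for the Hardy--Littlewood--Sobolev Inequality without Symmetry or Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
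Let $n\ge1$, $0<\alpha<n$, and $1<p,r<\infty$ with $p^{-1}+r^{-1}=1+\alpha/n$.
We prove that the alternating Euler--Lagrange iteration for the
Hardy--Littlewood--Sobolev inequality converges strongly, at a geometric
rate, to a single extremizing pair from every nonzero nonnegative datum in
$L^p$. No symmetry is assumed, and the iterates are neither recentered nor
rescaled. We also treat data that change sign. The basins of the positive
and the negative extremizers are open, their union is dense, and its
complement meets each curve $t\mapsto tf^+-f^-$ exactly once.
The main step is a one-sided gradient inequality near sums of arbitrarily
many separating extremizers. Its proof superposes the profiles in $\ell^p$
and needs no estimate of their interactions. For $\alpha<2$, the required
information on stationary points is obtained by exchanging parts of two
solutions across a sphere. The method also gives global convergence of
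Petviashvili's iteration for the ground state of the nonlinear
Schr\"odinger equation.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:main}

The power method for a symmetric matrix with positive entries converges to
plus or minus the Perron vector from every starting vector outside one
hyperplane. The Euler--Lagrange equations of the Hardy--Littlewood--Sobolev
(HLS) inequality define a nonlinear power method on $L^p(\R^n)$, and one may
ask whether it behaves in the same way. Two features work against this.
The map has degree of homogeneity greater than one, so the usual
contraction argument is lost. It also commutes with translations and
dilations, so a sum of distant extremizers is almost stationary, and an
orbit could drift or break into pieces. We show that the conclusion of
the linear theory holds nevertheless.

Throughout, $n\ge1$, $0<\alpha<n$, $\lambda=n-\alpha$, and
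\begin{equation}\label{eq:critical}
 1<p,r<\infty,\qquad \frac1p+\frac1r=1+\frac\alpha n .
\end{equation}
Functions are real-valued. We write
\[
 Tf=|x|^{-\lambda}*f,\qquad \cJ(f,g)=\int_{\R^n}f\,Tg\dd x,\qquad
 C_\sharp=\sup_{\|f\|_p=\|g\|_r=1}\cJ(f,g).
\]
By Lieb \cite[Theorem~2.3]{Lieb}, the supremum is attained. We fix a
positive, radially decreasing pair $(f_*,g_*)$ of unit norms that attains it.

\subsection{Stationary points}
The extremizers are explicit when $p=r$ \cite{Lieb}, and Chen, Li and Ou
\cite{CLO} classified the positive solutions of the corresponding scalar
equation. For $\alpha=2$ and general exponents, uniqueness of ground states
is due to Hulshof and van der Vorst \cite{HV}, and nondegeneracy to Frank,
Kim and Pistoia \cite{FKP}. The preprint \cite{GHPY} removes the
finite-energy assumption in that case. Lu \cite{Lu} recently used total
positivity to prove uniqueness and radial nondegeneracy for $2\le\alpha<n$.
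For general exponents no formula is known for $f_*$ or for $C_\sharp$,
which is one reason to ask for a procedure that produces them.

\subsection{Iteration and concentration}
The nonlinear power method for matrices goes back to Boyd \cite{Boyd}.
The global theorem of Gautier, Hein and Tudisco \cite{GHT} assumes a
projective contraction, which is incompatible with a continuum of fixed
points. The competing symmetries of Carlen and Loss \cite{CL} and the fast
diffusion of Carlen, Carrillo and Loss \cite{CCL} produce HLS extremizers
in the conformally invariant case. For solitary waves the power method is
known as Petviashvili's iteration \cite{Pet}. Its local convergence was
analyzed by Pelinovsky and Stepanyants \cite{PS}, and bounded domains were
studied in \cite{OSSS}.

The closest earlier result is \cite[Theorem~1.3]{Lu}: if $2\le\alpha<n$,
the HLS iteration converges from nonnegative, radially nonincreasing data.
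Under this symmetry all concentration profiles have the same center, and
the proof compares their interaction with the update error through precise
tail asymptotics. Without symmetry, profiles can separate in position and
in scale at once. The results of \cite{FG,DSW} show how delicate the
interactions of such configurations are, even for the Sobolev inequality.

\subsection{Method and scope of the results}
We use the strategy of Brendle's theorem on the Yamabe flow \cite{Brendle}:
a gradient inequality of \L ojasiewicz--Simon type \cite{Simon}, needed on
one side only, is proved near configurations of several bubbles. It forces
an orbit to have finite length, which excludes splitting and drift together.

Our comparison function for profiles $W_1,\dots,W_m$ is
$(\sum_ia_i^pW_i^p)^{1/p}$. By Minkowski's inequality its energy is at least
the quantized level, for all positions, scales and amplitudes. The energy
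is concave in the remaining directions, in a sense measured by Bregman
divergences, so the size of the interactions never enters. Sign-changing
data are handled by comparing the doubly exponential growth rates of
ordered orbits. That part is in the spirit of generic convergence for
monotone dynamical systems \cite{Hirsch}, but it uses no compactness of orbits.

Set
\[
 P=\frac1{p-1},\qquad Q=\frac1{r-1},\qquad q=r'=Q+1,\qquad d=PQ .
\]
Then $q>p$ and $d>1$. Powers carry signs: $s^\gamma=|s|^{\gamma-1}s$ for
$\gamma=P,Q,p-1,p/2$. For $f\in L^p\setminus\{0\}$ the iteration is
\begin{equation}\label{eq:iteration}
 f_0=\frac f{\|f\|_p},\qquad
 g_k=\frac{(Tf_k)^Q}{\|(Tf_k)^Q\|_r},\qquad
 f_{k+1}=\frac{(Tg_k)^P}{\|(Tg_k)^P\|_p}.
\end{equation}

\begin{theorem}[Convergence from every nonnegative datum]\label{thm:main}
Assume \eqref{eq:critical}. There is $\vartheta\in(0,1)$, depending only on
$n,\alpha,p$, with the following property. For every nonzero $f\ge0$ in
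$L^p(\R^n)$ there are $x_\infty\in\R^n$, $\rho_\infty>0$ and $C<\infty$
such that, for all $k$,
\begin{equation}\label{eq:limit}
 \bigl\|f_k-\rho_\infty^{n/p}f_*(\rho_\infty(\,\cdot-x_\infty))\bigr\|_p+
 \bigl\|g_k-\rho_\infty^{n/r}g_*(\rho_\infty(\,\cdot-x_\infty))\bigr\|_r
 \le C\vartheta^k .
\end{equation}
\end{theorem}

The constant $C$ must depend on $f$, since two distant extremizers of equal
mass remain almost stationary for arbitrarily many steps.

Let $\cB_+$ be the set of $f\in L^p\setminus\{0\}$ for which $f_k$ converges
in $L^p$ to a translate of a dilate of $f_*$. Put $\cB_-=-\cB_+$, and let
$\Sigma$ consist of the remaining nonzero functions.

\begin{theorem}[The two basins and their separatrix]\label{thm:basins}
Assume \eqref{eq:critical}.
\begin{enumerate}
\item The sets $\cB_\pm$ are open. On $\cB_+$ the estimate \eqref{eq:limit}
holds, and the limit depends continuously on $f$.
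\item If $f=f^+-f^-\in L^p$ changes sign, there is a unique $t_*\in(0,\infty)$
such that
\[
 tf^+-f^-\in
 \begin{cases}
 \cB_-,&0<t<t_*,\\ \Sigma,&t=t_*,\\ \cB_+,&t>t_*.
 \end{cases}
\]
\end{enumerate}
In particular, the iteration converges to an extremizing pair on an open
dense subset of $L^p(\R^n)$.
\end{theorem}

The set $\Sigma$ takes the place of the exceptional hyperplane. It contains,
for example, all nonzero odd functions. We make no assertion about the
dynamics on $\Sigma$.

\subsection{The Euler--Lagrange system and its linearization}
Let $a=n/(P+1)$ and $b=n/(Q+1)$, so that $a+b=\lambda$. A \emph{positive
solution} is a pair of positive functions with
\begin{equation}\label{eq:EL}
 U=T(V^Q),\qquad V=T(U^P),\qquad U\in L^{P+1},\quad V\in L^{Q+1}.
\end{equation}
We write $W=U^P$ and $G=V^Q$. The system is invariant under translations
and under $(U,V)\mapsto(\rho^aU(\rho\,\cdot),\rho^bV(\rho\,\cdot))$.
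Hang \cite[Theorem~1.1]{Hang} proved that $U$ and $V$ are smooth and strictly
radially decreasing about a common center. Suitable multiples of $f_*^{p-1}$
and $g_*^{r-1}$ form a positive solution, which we call the \emph{extremal
solution}. For this solution put $\dd\mu=W^p\dd x$, $\dd\nu=V^q\dd x$, and,
as in \cite[Section~8]{Lu},
\[
 \cC h=\frac{T(Wh)}V,\qquad \cC^*k=\frac{T(Gk)}U .
\]
These are mutually adjoint Markov operators between $L^2(\mu)$ and $L^2(\nu)$.
Let $\cZ$ be the span of $1$, $\partial_1U/U,\dots,\partial_nU/U$ and
$x\cdot\nabla U/U$. These functions are bounded by Lemma~\ref{lem:tails}.
Let $\Pi$ be the orthogonal projection of $L^2(\mu)$ onto $\cZ$.

\begin{theorem}[Stationary points and spectral gap]\label{thm:static}
Assume \eqref{eq:critical}.
\begin{enumerate}
\item Every positive solution is obtained from the extremal solution by a
translation and a dilation.
\item There is $\sigma\in(0,1)$ such that, for all $h\in L^2(\mu)$,
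\begin{equation}\label{eq:gap}
 \|\cC h\|_{L^2(\nu)}^2\le\frac\sigma d\|h\|_{L^2(\mu)}^2+\|\Pi h\|_{L^2(\mu)}^2 .
\end{equation}
\end{enumerate}
\end{theorem}

This theorem is the input to the dynamical argument. For $2\le\alpha<n$,
part (1) is \cite[Theorem~1.2]{Lu} and the radial case of (2) is
\cite[Theorem~8.3]{Lu}. Total positivity is not available for $\alpha<2$,
so we include a different proof for that range.

\subsection{An application to solitary waves}
Let $P>1$, with $P<(n+2)/(n-2)$ if $n\ge3$. Let $U_P$ be the positive radial
$H^1$ solution of $-\Delta u+u=u^P$. Petviashvili's iteration is
\begin{equation}\label{eq:pet}
 u_{k+1}=\left(\frac{\int|\nabla u_k|^2+|u_k|^2}{\int|u_k|^{P+1}}\right)^{P/(P-1)}
 (1-\Delta)^{-1}(u_k^P).
\end{equation}

\begin{theorem}[Global convergence of Petviashvili's iteration]\label{thm:pet}
From every nonzero $u_0\ge0$ in $H^1(\R^n)$, the sequence \eqref{eq:pet}
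converges geometrically in $H^1$ to a translate of $U_P$. If $u\in H^1$
changes sign, then from $u_0=tu^+-u^-$ it converges geometrically to a
translate of $U_P$ or of $-U_P$ for all $t>0$ but one.
\end{theorem}

Sections~\ref{sec:tails}--\ref{sec:gap} prove Theorem~\ref{thm:static}.
Sections~\ref{sec:profiles}--\ref{sec:convergence} contain the analysis of
the iteration and can be read independently, given that theorem and the
boundedness of the functions in $\cZ$. Section~\ref{sec:pet} proves
Theorem~\ref{thm:pet}. We write $\asymp$ for two-sided comparison by positive
constants, and identify radial functions with their profiles.

\section{Pointwise estimates for positive solutions}\label{sec:tails}

The decay rates below are known for $P,Q>1$ and for $\alpha\ge2$; see
\cite[Section~3]{Lu} and the references there. We give a short proof that
covers all parameters.

\begin{lemma}\label{lem:tails}
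Let $(U,V)$ be a positive solution centered at the origin.
\begin{enumerate}
\item $(1+|x|)|\nabla U|\le CU$ and $\Delta U(0)<0$. The same holds for $V$.
\item If $Q\ge P$, then $G(R)=O(R^{-n-\eps})$ for some $\eps>0$, and
$R^\lambda U(R)\to\int G$ as $R\to\infty$. Moreover, for $R\ge2$,
\[
 R^bV(R)\asymp R^{-\min\{a,bP\}}(\log R)^\iota,
\]
where $\iota=1$ if $a=bP$ and $\iota=0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
For radially nonincreasing $h\ge0$,
\begin{equation}\label{eq:maxkernel}
 Th(x)\asymp\int\max\{|x|,|y|\}^{-\lambda}h(y)\dd y .
\end{equation}
Indeed, for $h=\one_{B_\rho}$ both sides are comparable to
$\rho^n(\rho+|x|)^{-\lambda}$, and the general case follows by superposition.
Hence $U(R)\le CU(2R)$ and $R^\alpha G(R)\le CU(R)$, and likewise with the
components interchanged.

The functions $U_R=U(R\,\cdot)/U(R)$ and $V_R=V(R\,\cdot)/V(R)$ are therefore
bounded above and below on $\{1/4<|x|<4\}$, uniformly in $R$. They satisfy
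$U_R=c_RT(V_R^Q)$ and $V_R=c_R'T(U_R^P)$ with $c_R,c_R'\le C$.
Let $0\le\chi\le1$ be a smooth cutoff in this annulus. On compact subsets of
the interior of $\{\chi=1\}$, each derivative of $c_RT((1-\chi)V_R^Q)$ is
bounded by a multiple of $U_R$. The term $T(\chi V_R^Q)$ gains a fixed amount
of H\"older regularity over $V_R$. Finitely many repetitions on shrinking
annuli give uniform $C^1$ bounds at $|x|=1$. With smoothness at the origin,
this proves the gradient estimate. Since $G'(\rho)=O(\rho)$ near zero,
integration by parts gives
$\Delta U(0)=\lambda\int|y|^{-\lambda-1}G'(|y|)\dd y<0$.

For (2), put $u(t)=e^{at}U(e^t)$, $v(t)=e^{bt}V(e^t)$ and
$\Gamma(t)=\min\{e^{at},e^{-bt}\}$. Monotonicity and finite energy show that
$u,v$ are bounded and vanish at $+\infty$. By \eqref{eq:maxkernel},
\begin{equation}\label{eq:cyl}
 u\asymp\Gamma*v^Q,\qquad v\asymp\Gamma(-\,\cdot)*u^P .
\end{equation}
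Let $0<\eps\max\{1,P\}<\min\{a,b\}$ and $\omega(t)=\min\{N,e^{\eps t^+}\}$
with $N\ge1$, and put $A=\sup\omega u<\infty$. As
$\omega(t)\le e^{\eps|t-z|}\omega(z)$, we obtain $\omega^Pv\le CA^P$ and
$A\le C\sup\omega v^Q$, with $C$ independent of $N$. The first bound gives
$\omega v^Q\le Cv^{Q-1/P}A$, and $Q-1/P>0$. Using this for large $t$ in the
second bound yields $A\le C+A/2$. Letting $N\to\infty$, we see that $u$
decays exponentially.

Let $\beta_u,\beta_v$ be the suprema of the exponential decay rates of $u,v$
at $+\infty$. By \eqref{eq:cyl},
\[
 0<\beta_u\le b,\qquad \beta_u\ge\min\{b,Q\beta_v\},\qquad
 \beta_v\ge\min\{a,P\beta_u\}.
\]
Since $Q>1$ and $a\ge b$, the last inequality gives $Q\beta_v>\beta_u$.
The second then forces $\beta_u=b<Q\beta_v$. This is the bound on $G$, and
it implies the limit of $R^\lambda U$. Thus $u\asymp\Gamma$, and the second
convolution in \eqref{eq:cyl} gives the estimate for $V$.
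\end{proof}

\section{Classification by exchange across a sphere}\label{sec:exchange}

In this section $\alpha<2$. Let $K_0(R,\rho)$ be the mean of
$|x-y|^{-\lambda}$ over $|y|=\rho$, where $|x|=R$. It is symmetric in $R$
and $\rho$. As $|x|^{-\lambda}$ is subharmonic away from the origin,
\begin{equation}\label{eq:subharmonic}
 \rho\longmapsto K_0(R,\rho)\quad\text{is nondecreasing on }[0,R].
\end{equation}
In particular, the potential of a nonnegative radial function that vanishes
on $B_R$ is radially nondecreasing on $\overline{B_R}$. We also use the
following consequence of the layer cake formula. If $0<R\le\infty$ and
$\Xi\ge0$ is nondecreasing on $[0,R)$, then
\begin{equation}\label{eq:layer}
 \int_{\rho<|y|<R}h\ge0\ \text{ for all }\rho\in[0,R)
 \quad\Longrightarrow\quad\int_{B_R}\Xi(|y|)h\ge0,
\end{equation}
provided that the integrals converge absolutely.

Let $(U,V)$ be a dilate of the extremal solution, and let $(\wt U,\wt V)$ be
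any positive solution centered at the origin. Define
\[
 M(R)=\int_{B_R}W^p,\quad N(R)=\int_{B_R}G^r,\quad
 X=\frac{RM'}M,\quad Y=\frac{RN'}N,
\]
and mark the same quantities for the second solution with a tilde.

\subsection{Propagation of the mass ordering}

\begin{lemma}[Exchange inequality]\label{lem:exchange}
Suppose that $N/\wt N$ is nonincreasing and not constant. Put
\[
 \eta=\Bigl(\frac{\wt N}N\Bigr)^{1/r},\qquad \theta=\frac{\eta U}{\wt U},\qquad
 \beta(R)=1-\frac{\wt U(R)}{\wt M(R)}\int_{B_R}\wt W .
\]
Then $\theta$ extends continuously to $[0,\infty)$, satisfies $\theta<1$
there, and
\begin{equation}\label{eq:exchange}
 (\wt X/X)^{1/p'}\ge1+(1-\theta)\beta\qquad\text{on }(0,\infty).
\end{equation}
If $G\asymp\wt G=O(R^{-n-\eps})$, then also $\lim_{R\to\infty}\theta(R)<1$.
The corresponding statements hold with the components interchanged.
\end{lemma}

\begin{proof}
Fix $R$, and write $\eta=\eta(R)$ and $\theta=\theta(R)$. For $\rho\ge R$,
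monotonicity gives $(G/\wt G)^r(\rho)\le(N/\wt N)(\rho)\le\eta^{-r}$.
Thus $\wt G-\eta G\ge0$ outside $B_R$. For $\rho\le R$ we have
$\eta^rN(\rho)\ge\wt N(\rho)$, with equality at $R$. Hence
$h=\wt G^r-(\eta G)^r$ satisfies the hypothesis of \eqref{eq:layer}.
By convexity,
\begin{equation}\label{eq:tangent}
 \wt G-\eta G\ge\frac h{r\wt V},
\end{equation}
with strict inequality where $\wt G\ne\eta G$. Apply \eqref{eq:layer} with
$\Xi=K_0(|x|,\cdot)/\wt V$ to obtain
\begin{equation}\label{eq:inside}
 T\bigl((\wt G-\eta G)\one_{B_R}\bigr)(x)\ge0\qquad(|x|\ge R).
\end{equation}
This is strict unless $\wt G=\eta G$ on $B_R$. Let
$H=T((\wt G-\eta G)\one_{B_R^c})\ge0$. At $|x|=R$, the sum of $H$ and the
left side of \eqref{eq:inside} is $(1-\theta)\wt U(R)$. Since
$\wt G\not\equiv\eta G$, it follows that $\theta<1$. By
\eqref{eq:subharmonic}, it also follows that
\begin{equation}\label{eq:outside}
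 H\le(1-\theta)\wt U(R)\quad\text{on }B_R.
\end{equation}
At $R=0$ we have $\eta G\le\wt G$ everywhere, so $\theta(0)<1$. Under the
decay assumption, $\theta(R)\to\eta(\infty)\int G/\int\wt G$. This is less
than one by \eqref{eq:tangent} and \eqref{eq:layer}, with $R=\infty$ and
$\Xi=1/\wt V$.

Now let $\xi=(\wt M(R)/M(R))^{1/p}$, and define
\[
 f=\wt W\one_{B_R}+\xi W\one_{B_R^c},\qquad
 g=\wt G\one_{B_R}+\eta G\one_{B_R^c}.
\]
These have the same norms as the extremizing pair $(\xi W,\eta G)$, so
$\cJ(f,g)\le\cJ(\xi W,\eta G)$. Outside $B_R$ we have $f=\xi W$ and, by
\eqref{eq:inside}, $Tg\ge\eta U$. Therefore
\[
 \int_{B_R}\wt W\,Tg\le\xi\eta M(R).
\]
Since $Tg=\wt U-H$, \eqref{eq:outside} bounds the left side below by
$\wt M(R)[\theta+(1-\theta)\beta(R)]$. Divide by $\theta\wt M(R)$, and use
$\theta<1$ and $\xi\eta M/(\theta\wt M)=(\wt X/X)^{1/p'}$.
\end{proof}

\subsection{Sliding in the scale parameter}

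\begin{proof}[Proof of Theorem~\ref{thm:static}(1)]
By \cite[Theorem~1.2]{Lu} we may assume $\alpha<2$, and by symmetry $Q\ge P$.
Strict radial monotonicity and Lemma~\ref{lem:tails} give
\begin{equation}\label{eq:Xbounds}
 n-X\asymp\min\{1,R^2\},\qquad
 \Bigl|\frac{RX'}X\Bigr|\le C\min\{1,R^2\},\qquad
 \beta\ge c\min\{1,R^2\}.
\end{equation}
Here we used $RX'/X=n-X+(P+1)RU'/U$. The first two bounds also hold for
$Y,\wt X,\wt Y$. For fixed $R_0>0$ and $R\ge R_0$, we have
$X\asymp(R^aU)^{P+1}$ and $Y\asymp(R^bV)^{Q+1}$. Lemma~\ref{lem:tails}(2)
therefore yields
\[
 X(sR)\le Cs^{-\eps}\wt X(R),\qquad Y(sR)\le Cs^{-\eps}\wt Y(R)
 \qquad(R\ge R_0,\ s\ge1).
\]
Consider the condition
\begin{equation}\label{eq:slide}
 X(sR)\le\wt X(R),\qquad Y(sR)\le\wt Y(R)\qquad\text{for all }R>0.
\end{equation}
For $R_0$ small and $s$ large, it holds on $(0,R_0]$ by the first bound in
\eqref{eq:Xbounds}, and on $[R_0,\infty)$ by the preceding display. It fails
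for small $s$, because $X(0+)=n$. Hence there is a least $s>0$ satisfying
\eqref{eq:slide}. After dilating $(U,V)$, we may assume that it is $s=1$.
Then $M/\wt M$ and $N/\wt N$ are nonincreasing.

If either ratio is constant, one pair of sources is proportional. The
equations and $PQ>1$ then show that the two solutions coincide.
Suppose that neither ratio is constant. Lemmas~\ref{lem:tails} and
\ref{lem:exchange} give $\sup\theta<1$, and hence
\begin{equation}\label{eq:strictX}
 \log(\wt X/X)\ge c\min\{1,R^2\}.
\end{equation}
The same estimate holds for $\wt Y/Y$ once we know that
$\theta_1=(\wt M/M)^{1/p}V/\wt V$ has a limit less than one at infinity.
If $P\lambda>n$, this is again part of Lemma~\ref{lem:exchange}.
If $P\lambda\le n$, then $R^\lambda V$ and $R^\lambda\wt V$ tend to infinity,
so bounded regions contribute negligibly to these potentials. Thus
$V/\wt V$ has the same limit as $W/\wt W$, and
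$\lim\theta_1=\lim(X/\wt X)^{1/p}<1$ by \eqref{eq:strictX}.

The two strict estimates and the derivative bound in \eqref{eq:Xbounds}
imply \eqref{eq:slide} for $s$ slightly less than one. This contradicts
minimality.
\end{proof}

\section{The spectral gap at an extremizer}\label{sec:gap}

\begin{lemma}[Gain of integrability]\label{lem:hyper}
Let $A$ be a linear operator whose norms $L^1\to L^1$, $L^\infty\to L^\infty$
and $L^p\to L^q$ are at most $C_1$, where $1<p<q<\infty$. There is
$\delta=\delta(p,q)>0$ such that $\|\one_\Omega Ah\|_2\le CC_1|\Omega|^\delta\|h\|_2$,
where $|\Omega|$ is the measure of $\Omega$ in the target space.
\end{lemma}

\begin{proof}
Interpolate the third bound with the second if $p\le2$, and with the first
if $p>2$. This gives $A:L^2\to L^s$ for some $s>2$. Now use H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:static}(2)]
\textit{Step 1: compactness and the symmetry modes.}
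By the HLS inequality, Lemma~\ref{lem:hyper} applies to $\cC$, and to $\cC^*$
with exponents $(r,p')$. Thus $\one_{B_R}\cC\one_{B_R}\to\cC$ in operator
norm. The truncated operators are compact, since $|x|^{-\lambda}$ is locally
integrable. Hence $\cC$ is compact.

For bounded $h$ with $\int h\dd\mu=0$, the second variation of
$\|Tf\|_q/\|f\|_p$ along $f=W(1+th)$ is a positive multiple of
$Q\|\cC h\|^2-P^{-1}\|h\|^2$. Maximality gives $\cC^*\cC\le d^{-1}$ on the
functions of mean zero. Lemma~\ref{lem:tails}(1) allows us to differentiate
\eqref{eq:EL} along translations and dilations. This shows that
$\partial_jU/U$ and $a+x\cdot\nabla U/U$ are eigenfunctions of $\cC^*\cC$
with eigenvalue $d^{-1}$. By compactness, it remains to prove that they span
the eigenspace. We do this in each space of spherical harmonics.

\textit{Step 2: nonradial functions.}
This is the usual Perron--Frobenius argument; compare \cite{Lenzmann}.
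Write $|x-y|^{-\lambda}$ as a positive superposition of Gaussians. The kernel
$e^{z\omega\cdot\omega'}$ acts on harmonics of degree $\ell$ by
$(2\pi)^{n/2}z^{1-n/2}I_{\ell+n/2-1}(z)$, which is positive and strictly
decreasing in $\ell$. For $n=1$ only $\ell=0,1$ occur. The radial parts
$\cC_\ell$ of $\cC$ thus have positive kernels that decrease strictly in $\ell$.

A compact, self-adjoint, positivity improving operator has a simple largest
eigenvalue, with a positive eigenfunction \cite[Theorem~XIII.43]{RS}.
Since $-U'/U\ge0$, the largest eigenvalue of $\cC_1^*\cC_1$ is $d^{-1}$, and
it is simple. For $\ell\ge2$ and $\varphi\ne0$ we have
$|\cC_\ell\varphi|<\cC_1|\varphi|$ almost everywhere. The norm of $\cC_\ell$
is attained, so it is strictly less than $d^{-1/2}$.

\textit{Step 3: radial functions.}
For $\alpha\ge2$, simplicity of the radial eigenvalue $d^{-1}$ is
\cite[Theorem~8.3]{Lu}. Let $\alpha<2$. For radial $h\in L^2(\mu)$, let
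$\bar h(R)$ be its $\mu$-mean over $B_R$, and use the same notation for $\nu$.
In the variable $\mu(B_R)$ this is the Hardy operator $\mathcal H$ on a bounded
interval. It satisfies $(I-\mathcal H)(I-\mathcal H)^*=I$, and the kernel of
$I-\mathcal H$ consists of the constants \cite{BHS}. Therefore
$h\mapsto\bar h-h$ is unitary from the radial functions of mean zero onto
all radial functions in $L^2$.

We claim that $\cC^*$ improves positivity in these coordinates. Let $k$ be
radial and nonconstant with $\bar k\ge k$. Then $\bar k$ is nonincreasing.
Fix $R$ with $T(G|k|)(R)<\infty$, and split $k-\bar k(R)=k_1+k_2$ into its
parts inside and outside $B_R$. We have
\[
 k_2\le0,\qquad\int k_1\dd\nu=0,\qquad
 \int_{\rho<|y|<R}k_1\dd\nu\le0\quad(0\le\rho<R).
\]
By \eqref{eq:subharmonic}, $h_2=T(Gk_2)/U$ is nonincreasing on
$\overline{B_R}$, and strictly so unless $k_2=0$. Apply \eqref{eq:layer} with
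the continuous, strictly increasing function $\Xi=K_0(|x|,\cdot)/V$. It shows
that $h_1=T(Gk_1)/U\le0$ for $|x|\ge R$, with strict inequality unless
$k_1=0$. As $\int h_1\dd\mu=0$, we get $\bar h_1(R)\ge0\ge h_1(R)$.
Adding the two parts, $h=\cC^*k$ satisfies $\bar h(R)>h(R)$. This holds for
almost every $R$, which proves the claim.

The same argument applies to $\cC$. Hence the largest eigenvalue of
$\cC^*\cC$ on radial functions of mean zero is simple. By Step~1 it equals $d^{-1}$.
\end{proof}

\section{Threshold orbits and separating profiles}\label{sec:profiles}

Define
\[
 \Phi f=\bigl(T(Tf)^Q\bigr)^P,\qquad E(f)=\frac{\|Tf\|_q}{\|f\|_p}.
\]
The map $\Phi:L^p\to L^p$ is odd, order preserving and homogeneous of degree
$d$, and $f_{k+1}=\Phi f_k/\|\Phi f_k\|_p$. Power maps between Lebesgue spaces
are H\"older continuous on bounded sets, and hence so is $\Phi$. It commutes
with the group $\cG$ of isometries $f\mapsto\rho^{n/p}f(\rho(\,\cdot-x_0))$.

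From now on $(U,V)$ is the extremal solution. Only the following properties
will be used.
\begin{enumerate}
\item[(H1)] $T$ is convolution with a positive even kernel, and is bounded
and injective from $L^p$ to $L^q$. It is compact from $L^p$ and from $L^r$
into $L^1_{\rm loc}$.
\item[(H2)] If $h_j$ is bounded in $L^p$ and $\|Th_j\|_q\not\to0$, there are
$\gamma_j\in\cG$ such that a subsequence of $\gamma_j^{-1}h_j$ has a nonzero
weak limit.
\item[(H3)] The nonzero nonnegative fixed points of $\Phi$ are the functions
$\gamma W$ with $\gamma\in\cG$, and $E(W)=C_\sharp=\|T\|_{p\to q}$.
\item[(H4)] The map $\gamma\mapsto\gamma W\in L^p$ is $C^1$. The space $W\cZ$
is spanned by $W$ and the tangent space of $\cG W$ at $W$. The space $\cZ$
has dimension $1+\dim\cG$ and consists of bounded functions, and
\eqref{eq:gap} holds.
\end{enumerate}
Property (H1) is classical, and (H3) and (H4) follow from
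Theorem~\ref{thm:static} and Lemma~\ref{lem:tails}. For (H2) we use
Hedberg's argument \cite{Hedberg}. Let $\mathcal M$ be the maximal operator
and $[h]=\sup_{t>0}t^{n/(2p)}\|e^{t\Delta}h\|_\infty$. Then
\[
 |Th|\le C\int_0^\infty t^{\alpha/2-1}\min\{\mathcal Mh,[h]t^{-n/(2p)}\}\dd t
 \le C(\mathcal Mh)^{p/q}[h]^{1-p/q}.
\]
Thus $\|Th\|_q\le C\|h\|_p^{p/q}[h]^{1-p/q}$. Since $[h]$ is the supremum over
$\gamma$ of the absolute value of the pairing of $\gamma^{-1}h$ with a fixed
Gaussian, (H2) follows.

\subsection{The threshold amplitude}
We replace normalization at every step by one choice of initial amplitude. Put
\[
 A(f)=\frac1q\|Tf\|_q^q,\qquad B(f)=\frac1p\|f\|_p^p,\qquad I=A-B .
\]
Both $A$ and $B$ are convex, and $\Phi$ is characterized by $B'(\Phi f)=A'(f)$.
Write $D_A(g,f)=A(g)-A(f)-\langle A'(f),g-f\rangle\ge0$, and define $D_B$ in
the same way. By homogeneity and Taylor's formula,
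\begin{equation}\label{eq:bregman}
 D_B(g,f)\asymp\int(|f|+|g|)^{p-2}|f-g|^2\asymp\varrho(f,g)^2,\qquad
 \varrho(f,g):=\|f^{p/2}-g^{p/2}\|_2 .
\end{equation}
The comparisons hold pointwise for the integrands, with constants depending
only on $p$. The metric $\varrho$ is that of the square-root variables of
\cite{Lu}. It is complete, and on bounded sets it is H\"older equivalent to
the $L^p$ distance. The definition of $\Phi$ gives
\begin{equation}\label{eq:gain}
 I(\Phi f)-I(f)=D_A(\Phi f,f)+D_B(f,\Phi f)\ge D_B(f,\Phi f).
\end{equation}
Let $S=\|W\|_p^p=\|V\|_q^q=C_\sharp^{-pq/(q-p)}$. For every $t\ge0$,
\begin{equation}\label{eq:ray}
 I(tW)=S\Bigl(\frac{t^q}q-\frac{t^p}p\Bigr)\ge I(W)=-\Bigl(\frac1p-\frac1q\Bigr)S .
\end{equation}

\begin{lemma}[Threshold orbit]\label{lem:threshold}
The iteration \eqref{eq:iteration} is well defined, and $E(f_k)$ increases to
a limit $L\in(0,C_\sharp]$. There is a continuous function
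$\Lambda:L^p\setminus\{0\}\to(0,\infty)$, with $\Lambda(tf)=|t|\Lambda(f)$,
such that $F_k=\Phi^k(f/\Lambda(f))$ satisfies
\[
 \Lambda(F_k)=1,\qquad \|F_k\|_p^p\to L^{-pq/(q-p)},\qquad
 I(F_k)\uparrow-\Bigl(\frac1p-\frac1q\Bigr)L^{-pq/(q-p)}\le I(W).
\]
Moreover, $\|F_{k+1}-F_k\|_p\to0$.
\end{lemma}

\begin{proof}
Let $c_k=\|\Phi f_k\|_p$, so that $c_k^{p-1}=\|T(Tf_k)^Q\|_{p'}$. Pairing with
$f_k$ and with $f_{k+1}$ gives
\[
 E(f_k)^q\le c_k^{p-1}\le E(f_{k+1})E(f_k)^{q-1}.
\]
As $E(f_0)>0$ by injectivity, the first assertion follows, and
$c_k^{p-1}\to L^q$. Define
\[
 \log\Lambda(f)=\log\|f\|_p+\sum_{j\ge0}d^{-j-1}\log c_j .
\]
Since $E(f)^q\le c_j^{p-1}\le C_\sharp^q$, the series converges locally
uniformly in $f$. Also $\Lambda(\Phi f)=\Lambda(f)^d$, so $\Lambda(F_k)=1$.
This means that
\[
 \log\|F_k\|_p=-\sum_{j\ge0}d^{-j-1}\log c_{k+j}
 \longrightarrow-\frac{qP}{d-1}\log L=-\frac q{q-p}\log L .
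\]
The limit of $I(F_k)$ follows from $\|TF_k\|_q=E(f_k)\|F_k\|_p$. The remaining
assertions follow from \eqref{eq:gain} and \eqref{eq:bregman}.
\end{proof}

\subsection{Decomposition of approximate fixed points}
Sequences $\gamma_{1,j},\dots,\gamma_{m,j}$ in $\cG$ are \emph{separated} if
$\gamma_{i,j}^{-1}\gamma_{l,j}$ leaves every compact subset of $\cG$ whenever
$i\ne l$. These operators then tend weakly to zero. Let $\phi\ge0$ belong to
$L^s$, and let $\phi_{i,j}$ be its norm-preserving images under the same
translations and dilations. Approximation by $C_c$ gives
$\int\min\{\phi_{i,j},\phi_{l,j}\}^s\to0$ for $i\ne l$. Consequently,
\begin{equation}\label{eq:disjoint}
 \int|\Theta(a_{1,j}\phi_{1,j},\dots,a_{m,j}\phi_{m,j})|\longrightarrow0
\end{equation}
for bounded $a_{i,j}\ge0$ and for every continuous $\Theta$ on $[0,\infty)^m$
that is homogeneous of degree $s$ and vanishes on the coordinate axes. Indeed,
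$|\Theta(x)|\le\eps\sum_ix_i^s+C_\eps\sum_{i\ne l}\min\{x_i,x_l\}^s$.

The next lemma is the version of Struwe's decomposition \cite{Struwe} that we
need. The radial case for $\alpha\ge2$ appears in \cite[Section~10]{Lu}.

\begin{lemma}[Finite-profile decomposition]\label{lem:struwe}
Let $F_j$ be bounded in $L^p$, with $\|\Phi F_j-F_j\|_p\to0$ and
$\|F_j^-\|_p\to0$. Along a subsequence there are $m\ge0$ and separated
sequences $\gamma_{i,j}$ such that
\begin{equation}\label{eq:struwe}
 \Bigl\|F_j-\sum_{i=1}^m\gamma_{i,j}W\Bigr\|_p\longrightarrow0 .
\end{equation}
Along this subsequence, $\|F_j\|_p^p\to mS$ and $I(F_j)\to mI(W)$.
\end{lemma}

\begin{proof}
A bounded sequence in $L^s$, $1<s<\infty$, that converges locally in measure
converges weakly. Two applications of (H1) therefore show that $\Phi$ is
weakly sequentially continuous. By (H3), every weak limit of a sequence
$\gamma_j^{-1}F_j$ is zero or belongs to $\cG W$.

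Suppose that $m\ge0$ separated sequences have been found with
$\gamma_{i,j}^{-1}F_j\rightharpoonup W$. Put $W_{i,j}=\gamma_{i,j}W$ and
$s_j=\sum_iW_{i,j}$. The pairing of $F_j$ with $\sum_iW_{i,j}^{p-1}$ tends to
$mS$, and the $L^{p'}$ norm of this sum tends to $(mS)^{1/p'}$ by
\eqref{eq:disjoint}. Hence $mS\le\sup_j\|F_j\|_p^p$.

If $\|T(F_j-s_j)\|_q\not\to0$, then (H2) gives $\gamma_j$ such that, along a
subsequence, $\gamma_j^{-1}(F_j-s_j)$ has a nonzero weak limit. Since
$\gamma_{i,j}^{-1}(F_j-s_j)\rightharpoonup0$ for each $i$, the sequence
$\gamma_j$ is separated from the previous ones. The limit is therefore also
that of $\gamma_j^{-1}F_j$, and equals $\gamma W$ for some $\gamma$.
Set $\gamma_{m+1,j}=\gamma_j\gamma$.

The process stops after finitely many steps, with $\|T(F_j-s_j)\|_q\to0$.
This implies $\|\Phi F_j-\Phi s_j\|_p\to0$. Applying \eqref{eq:disjoint} to
the inner power and then to the outer power gives $\|\Phi s_j-s_j\|_p\to0$.
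This proves \eqref{eq:struwe}. The two limits follow from \eqref{eq:disjoint}.
\end{proof}

\section{A one-sided gradient inequality near several profiles}\label{sec:gradient}

\begin{theorem}[One-sided gradient inequality]\label{thm:gradient}
There is $C_0>1$, depending only on $p$ and $\sigma$, with the following
property. If $m\ge1$ and $F_j\in L^p$ satisfies \eqref{eq:struwe} with
separated $\gamma_{i,j}$, then for all sufficiently large $j$
\begin{equation}\label{eq:gradient}
 mI(W)-I(F_j)\le C_0\bigl(I(\Phi F_j)-I(F_j)\bigr).
\end{equation}
\end{theorem}

No sign condition is placed on $F_j$. In this section we suppress the index
$j$, and $o(1)$ refers to $j\to\infty$. Write $W_i=\gamma_iW$ and $V_i=TW_i$.
Let $\mu_i,\nu_i,\cC_i,\cZ_i,\Pi_i$ be the objects of
Theorem~\ref{thm:static} transported by $\gamma_i$. For amplitudes $a_i\to1$, put
\begin{equation}\label{eq:reference}
 w=\Bigl(\sum_{i=1}^ma_i^pW_i^p\Bigr)^{1/p},\qquad v=Tw .
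\end{equation}
Then $a_iW_i\le w\le\sum_la_lW_l$ and $a_iV_i\le v\le\sum_la_lV_l$.
Since $T(V_i^Q)=W_i^{p-1}$, it follows that
\begin{equation}\label{eq:super}
 T(v^Q)\le C_mw^{p-1}.
\end{equation}

\subsection{The reference functions}

\begin{lemma}[Energy of the reference functions]\label{lem:energy}
For all positive amplitudes and all $\gamma_i\in\cG$, one has $I(w)\ge mI(W)$.
\end{lemma}

\begin{proof}
Minkowski's integral inequality in $\ell^p$ and $q>p$ give
\[
 v\ge\Bigl(\sum_ia_i^pV_i^p\Bigr)^{1/p}\ge\Bigl(\sum_ia_i^qV_i^q\Bigr)^{1/q}.
\]
Thus $A(w)\ge\sum_iA(a_iW)$, while $B(w)=\sum_iB(a_iW)$. Now apply \eqref{eq:ray}.
\end{proof}

\begin{lemma}[Choice of parameters]\label{lem:modulation}
Assume \eqref{eq:struwe}. One can choose $a_i\to1$ and replace $\gamma_i$ by
$\gamma_i\eta_i$, where $\eta_i\to\mathrm{id}$ in $\cG$, so that $e=F-w$ satisfies
\begin{equation}\label{eq:orth}
 \|e\|_p\to0,\qquad
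 \int W_i^{p-1}\chi e=0\quad(\chi\in\cZ_i,\ 1\le i\le m).
\end{equation}
\end{lemma}

\begin{proof}
Let each $(a_i,\eta_i)$ range over a compact neighborhood of $(1,\mathrm{id})$,
and let $\chi$ range over a basis of $\cZ$. The integrals in \eqref{eq:orth}
are the numbers $\langle(\gamma_i\eta_i)^{-1}(F-w),W^{p-1}\chi\rangle$. They
define a continuous map of the parameters, with as many components as
variables. By \eqref{eq:disjoint}, $w$ differs from $\sum_la_l\gamma_l\eta_lW$
by $o(1)$ in $L^p$, uniformly in the parameters. Separation and
\eqref{eq:struwe} then show that these maps converge uniformly to the map
with components
\[
 \langle\eta_i^{-1}W-a_iW,W^{p-1}\chi\rangle .
\]
This limit is $C^1$ and vanishes at $a_i=1$, $\eta_i=\mathrm{id}$. By (H4), its
differential there is, in suitable bases, a block diagonal of Gram matrices
of $\cZ$ in $L^2(\mu)$, up to sign. It is therefore invertible. By the
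Brouwer degree, for large $j$ the original map has a zero in any prescribed
neighborhood of this point.
\end{proof}

\subsection{Decoupling of the conditional operators}
Put $\dd\mu_w=w^p\dd x$, $\dd\nu_w=v^q\dd x$ and $\cC_wh=T(wh)/v$.
A measure used as a subscript denotes the corresponding $L^2$ norm.

\begin{lemma}[Decoupling]\label{lem:decouple}
Uniformly in $h\in L^2(\mu_w)$,
\[
 \|\cC_wh\|_{\nu_w}^2\le\Bigl(\frac\sigma d+o(1)\Bigr)\|h\|_{\mu_w}^2
 +\sum_i\|\Pi_ih\|_{\mu_i}^2 .
\]
\end{lemma}

\begin{proof}
The operator $\cC_w$ is positive and preserves constants. Its
$L^1(\mu_w)\to L^1(\nu_w)$ norm is at most $C_m$ by \eqref{eq:super}, and its
$L^p(\mu_w)\to L^q(\nu_w)$ norm is at most $C_\sharp$. Fix $\eps\in(0,1/2)$, and
let $\Omega_i=\{a_iV_i>(1-\eps)v\}$. Outside $\bigcup_i\Omega_i$ we have
\[
 \eps v\le\sum_ia_iV_i-\max_ia_iV_i,
\]
and the right side tends to zero in $L^q$ by \eqref{eq:disjoint}. This
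exterior set thus has $\nu_w$-measure $o(1)$. By Lemma~\ref{lem:hyper}, it
contributes $o(1)\|h\|_{\mu_w}^2$ to $\|\cC_wh\|_{\nu_w}^2$.

On $\Omega_i$, write
\[
 \cC_wh=\frac{a_iV_i}v\,\cC_ih+\frac{T((w-a_iW_i)h)}v .
\]
Since $0\le w-a_iW_i\le w$, the Cauchy--Schwarz inequality bounds the square
of the last term by $(1-a_iV_i/v)\,\cC_w(|h|^2)\le\eps\,\cC_w(|h|^2)$. Its
$\nu_w$-integral is at most $C_m\eps\|h\|_{\mu_w}^2$. Also
$\nu_w\le a_i^q(1-\eps)^{-q}\nu_i$ on $\Omega_i$, and
$\|\cC_ih\|_{\nu_i}\le\|h\|_{\mu_i}\le C\|h\|_{\mu_w}$. Letting first
$j\to\infty$ and then $\eps\to0$, we obtain
\[
 \|\cC_wh\|_{\nu_w}^2\le\sum_i\|\cC_ih\|_{\nu_i}^2+o(1)\|h\|_{\mu_w}^2 .
\]
Apply \eqref{eq:gap} to each term, and use $\mu_w=\sum_ia_i^p\mu_i$.
\end{proof}

\subsection{Comparison of the two divergences}
The functional $I$ need not be twice differentiable on $L^p$. As in
\cite[Lemma~11.1]{Lu}, we treat separately the region where the perturbation
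is large relative to the reference function.

\begin{proposition}[Strict concavity transverse to the reference family]\label{prop:concave}
Suppose that \eqref{eq:orth} holds, and let $\sigma'>\sigma$. Then
$D_A(w,F)\le\sigma'D_B(w,F)$ for all sufficiently large $j$.
\end{proposition}

\begin{proof}
Put $\delta^2=D_B(w,F)$, which tends to zero. If $\delta=0$ there is nothing
to prove. Fix $\eps\in(0,1/4)$, and write
\[
 e=e_1+e_2,\qquad e_1=e\one_{\{|e|\le\eps w\}}=wh .
\]
Taylor's formula on the first region and the pointwise form of
\eqref{eq:bregman} on the second give
\begin{equation}\label{eq:split}
 \frac1{2P}\|h\|_{\mu_w}^2\le(1+C\eps)\delta^2,\qquad
 \int\bigl(|e_2|^p+w^{p-1}|e_2|\bigr)\le C_\eps\delta^2 .
\end{equation}

\textit{Step 1: the large part is negligible.}
Let $y_1=Te_1=v\,\cC_wh$ and $y_2=Te_2$. Then $|y_1|\le\eps v$.
Where $|y_2|\le\eps v$, we expand the integrand of $D_A(w,F)$ to second
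order. Elsewhere that integrand is at most $C_\eps|y_2|^q$. Thus, for every
$\tau>0$, it is bounded everywhere by
\[
 \frac Q2(1+C\eps)v^{q-2}|y_1|^2+\tau v^Q|y_2|+C_{\eps,\tau}|y_2|^q .
\]
By \eqref{eq:super}, \eqref{eq:split} and the boundedness of $T$,
\[
 \int v^Q|y_2|\le\int|e_2|\,T(v^Q)\le C_{m,\eps}\delta^2,\qquad
 \int|y_2|^q\le C_\eps\delta^{2q/p}.
\]
Since $q>p$ and $\tau$ is arbitrary,
\begin{equation}\label{eq:DA}
 D_A(w,F)\le\frac Q2(1+C\eps)\|\cC_wh\|_{\nu_w}^2+o(\delta^2).
\end{equation}

\textit{Step 2: approximate orthogonality.}
Let $\chi\in\cZ_i$ with $\|\chi\|_{\mu_i}=1$, so that $\|\chi\|_\infty\le C$.
By \eqref{eq:orth} and \eqref{eq:split},
\[
 \int W_i^{p-1}w\chi h=-\int W_i^{p-1}\chi e_2=O(\delta^2).
\]
The difference between the left side and $a_i\int\chi h\dd\mu_i$ is at most
\[
 C\|h\|_{\mu_w}\left(\int(a_iW_i)^{2p-2}(w-a_iW_i)^2w^{-p}\right)^{1/2}.
\]
The last integrand is a continuous function of $(a_1W_1,\dots,a_mW_m)$ that is
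homogeneous of degree $p$ and vanishes on the axes. Its integral tends to
zero by \eqref{eq:disjoint}. Hence $\|\Pi_ih\|_{\mu_i}=o(\delta)$.

\textit{Step 3: conclusion.}
Lemma~\ref{lem:decouple}, \eqref{eq:split} and \eqref{eq:DA} give
\[
 D_A(w,F)\le(1+C\eps)\,\frac{PQ\,\sigma}d\,\delta^2+o(\delta^2).
\]
Since $d=PQ$, it suffices to choose $\eps$ with $(1+C\eps)\sigma<\sigma'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gradient}]
Choose $w$ by Lemma~\ref{lem:modulation}, and let $\kappa=(1-\sigma)/2$.
For large $j$, Lemma~\ref{lem:energy} and Proposition~\ref{prop:concave} give
\begin{align*}
 mI(W)-I(F)&\le I(w)-I(F)\\
 &=\langle A'(F)-B'(F),w-F\rangle+D_A(w,F)-D_B(w,F)\\
 &\le\langle B'(\Phi F)-B'(F),w-F\rangle-\kappa D_B(w,F).
\end{align*}
For $0<\tau<1$, put $z=F+\tau(w-F)$. The definition of $D_B$ yields
\[
 \tau\langle B'(\Phi F)-B'(F),w-F\rangle=D_B(z,F)+D_B(F,\Phi F)-D_B(z,\Phi F).
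\]
By \eqref{eq:bregman}, $D_B(z,F)\le C_p\tau^{\min\{p,2\}}D_B(w,F)$. Choose
$\tau$ so that $C_p\tau^{\min\{p,2\}-1}\le\kappa$. Then
$mI(W)-I(F)\le\tau^{-1}D_B(F,\Phi F)$, and \eqref{eq:gain} proves
\eqref{eq:gradient} with $C_0=\tau^{-1}$.
\end{proof}

\section{Convergence and the two basins}\label{sec:convergence}

\subsection{Orbits whose negative part vanishes}

\begin{proposition}[Convergence criterion]\label{prop:criterion}
Let $f\in L^p\setminus\{0\}$, and suppose that $\|f_k^-\|_p\to0$. Then
\eqref{eq:limit} holds, with $\vartheta<1$ independent of $f$.
\end{proposition}

\begin{proof}
Let $F_k$ be the threshold orbit of Lemma~\ref{lem:threshold}, and put
$\Delta_k=\lim_lI(F_l)-I(F_k)\ge0$. We claim that
\begin{equation}\label{eq:recursion}
 \Delta_k\le C_0(\Delta_k-\Delta_{k+1})
\end{equation}
for all large $k$. If not, apply Lemma~\ref{lem:struwe} to a subsequence on
which it fails. We have $m\ge1$, because $\|F_k\|_p$ has a positive limit,
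and $\lim_lI(F_l)=mI(W)$. Theorem~\ref{thm:gradient} then gives a contradiction.

With $\vartheta_0^2=1-C_0^{-1}$, it follows that $\Delta_k\le C\vartheta_0^{2k}$.
By \eqref{eq:bregman} and \eqref{eq:gain},
\begin{equation}\label{eq:steps}
 \varrho(F_k,F_{k+1})\le C\Delta_k^{1/2}.
\end{equation}
Thus $F_k$ converges geometrically in $\varrho$. The limit is a nonzero
nonnegative fixed point of $\Phi$, and belongs to $\cG W$ by (H3). Finally,
$f_k\in L^p$ and $g_k\in L^r$ are locally H\"older functions of $F_k$, with
exponents depending only on $p$ and $r$. This proves \eqref{eq:limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All iterates are nonnegative, so Proposition~\ref{prop:criterion} applies.
\end{proof}

\subsection{Data that change sign}

\begin{lemma}[Comparison of growth rates]\label{lem:order}
Let $f\ge g$ be nonzero functions in $L^p$. If $\Lambda(f)>\Lambda(g)$, then
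$f\in\cB_+$. If $\Lambda(f)<\Lambda(g)$, then $g\in\cB_-$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:threshold}, $\|\Phi^kf\|_p\asymp\Lambda(f)^{d^k}$ with
constants independent of $k$, and similarly for $g$. Since $\Phi$ preserves
order, $(\Phi^kf)^-\le(\Phi^kg)^-$. In the first case, therefore,
\[
 \|f_k^-\|_p\le\frac{\|\Phi^kg\|_p}{\|\Phi^kf\|_p}
 \le C\Bigl(\frac{\Lambda(g)}{\Lambda(f)}\Bigr)^{d^k}\longrightarrow0,
\]
and Proposition~\ref{prop:criterion} applies. For the second case use $-g\ge-f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basins}]
(1) The rate on $\cB_+$ follows from Proposition~\ref{prop:criterion}.
By Theorem~\ref{thm:gradient} with $m=1$, there is a closed $\varrho$-ball
$\mathcal N$ about $W$ on which
\[
 I(W)-I(F)\le C_0\bigl(I(\Phi F)-I(F)\bigr).
\]
We take its radius smaller than $\varrho(W,0)$, so that it contains no
nonpositive function.

Let $F_k$ be a threshold orbit with $F_0$ close to $W$, and now put
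$\Delta_k=I(W)-I(F_k)$. This is nonnegative by Lemma~\ref{lem:threshold}.
Inequality \eqref{eq:steps} holds for all $k$, and \eqref{eq:recursion} holds
whenever $F_k\in\mathcal N$. Hence the orbit moves a distance at most
$C\Delta_0^{1/2}/(1-\vartheta_0)$ up to and including its first exit from
$\mathcal N$. If $F_0$ is close enough to $W$, it never exits. It then
converges to a fixed point $F_\infty\in\mathcal N$, and $F_\infty\to W$ as
$F_0\to W$.

Since $\Delta_k\to0$, Lemma~\ref{lem:threshold} gives $E(F_\infty)=C_\sharp$.
A function that changes sign satisfies $|TF|<T|F|$ almost everywhere, and so
cannot maximize $E$. Thus $F_\infty\ge0$, and $F_\infty\in\cG W$ by (H3).

By invariance, the same holds near every point of $\cG W$. For fixed $k$ the
map $f\mapsto F_k$ is continuous. If $f\in\cB_+$, then $F_k$ converges to a
point of $\cG W$. Taking $k$ large proves that $\cB_+$ is open and that the
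limit is continuous. Oddness gives the statement for $\cB_-$.

(2) Put $h_t=tf^+-f^-$. Theorem~\ref{thm:main} gives $f^+\in\cB_+$ and
$-f^-\in\cB_-$. By openness, $h_t\in\cB_-$ for small $t$ and $h_t\in\cB_+$ for
large $t$. The two basins are disjoint, so by connectedness $h_{t_*}\in\Sigma$
for some $t_*$.

If $0<s<t$, then $h_t\ge ch_s$ for every $c\in[1,t/s]$. Choose such a $c$ with
$\Lambda(h_t)\ne c\Lambda(h_s)$. By Lemma~\ref{lem:order}, either
$h_t\in\cB_+$ or $h_s\in\cB_-$. Taking $s=t_*$, and then $t=t_*$, proves the
assertion. Since $h_t$ is continuous in $t$ and $h_1=f$, the union of the
basins is dense.
\end{proof}

\section{Petviashvili's iteration}\label{sec:pet}

\begin{proof}[Proof of Theorem~\ref{thm:pet}]
Take $T=(1-\Delta)^{-1}$, $Q=P$, $q=P+1$ and $p=r=q'$. Let $\cG$ be the group
of translations, and put $U=V=U_P$ and $W=U^P$. We verify (H1)--(H4).

The Bessel kernel is positive and even, and $T$ maps $L^p$ injectively into
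$H^1\subset L^q$. Rellich's theorem gives the rest of (H1). Property (H2)follows from Lions' vanishing lemma \cite[Lemma~I.1]{Lions}: a bounded
sequence in $H^1$, all of whose sequences of translates tend weakly to zero,
tends to zero in $L^q$.

A nonzero nonnegative fixed point of $\Phi$ gives positive $u,v\in H^1$ with
$u=T(v^P)$ and $v=T(u^P)$. Then
\[
 \|u-v\|_{H^1}^2=\int(v^P-u^P)(u-v)\le0 ,
\]
so $u=v$. Every positive $H^1$ solution of $-\Delta u+u=u^P$ is a translate of
$U$ \cite{GNN,Kwong}; for $n=1$ this is elementary. The best constant of the
embedding $H^1\subset L^q$ is attained by a positive solution \cite{Weinstein},
hence by $U$. By duality, $E(W)=\|T\|_{p\to q}$. This proves (H3).

Harnack's inequality and interior estimates give $|\nabla U|\le CU$. Let $\cZ$
be spanned by $1$ and the functions $\partial_jU/U$. The operator $\cC$ is now
self-adjoint and nonnegative. As in Step~1 of Section~\ref{sec:gap}, it is
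compact and at most $P^{-1}$ on functions of mean zero. If $\cC h=P^{-1}h$, then
$Uh\in H^1$ lies in the kernel of $-\Delta+1-PU^{P-1}$. This kernel is spanned
by the $\partial_jU$; see \cite{Kwong} and \cite[Lemma~2.1]{CGNT}. Hence (H4) holds.

Sections~\ref{sec:profiles}--\ref{sec:convergence} therefore apply, with
$f=u_0^P$. The curve $tu^+-u^-$ corresponds to $t^Pf^+-f^-$. The map
$\mathcal P$ defined by \eqref{eq:pet} is odd, is unchanged when its argument
is multiplied by a positive number, is locally Lipschitz on
$H^1\setminus\{0\}$, and fixes the translates of $U$. By induction,
$u_{2k+2}=\mathcal P(Tf_k)$ and $u_{2k+3}=\mathcal P(u_{2k+2})$. For
$f\in\cB_\pm$, the sequence $Tf_k$ converges geometrically in $H^1$ to a
positive multiple of a translate of $\pm U$. The theorem follows.
\end{proof}

\end{document}
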